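# A short proof of well-posedness for the stochastic logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Sun proved that the logarithmic Schrödinger equation with additive or nonlinear multiplicative Wiener noise has a unique global mild solution, with all moments bounded in $H^1\cap L^2_\alpha$. We give a short, self-contained proof. We approximate $i\lambda\log|u|^2$ by an imaginary power, $(|u|^{2i\lambda h}-1)/h$. The uniform one-sided estimates for the nonlinearity then follow from Cauchy–Schwarz, and a single stochastic estimate gives the moment bounds, the convergence and the uniqueness.

## 1. Introduction

### Setting

Fix $d\ge1$, $\lambda\in\mathbb R$, $T>0$ and $\alpha\in(0,1]$. Let $\mathcal O$ be an open subset of $\mathbb R^d$ or a flat torus. Let $H=L^2(\mathcal O;\mathbb C)$, with norm $\|\cdot\|$ and real inner product $\langle u,v\rangle=\operatorname{Re}\int u\bar v$.

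Let $V$ be the closure of $C_c^\infty(\mathcal O)$ in $W^{1,2}(\mathcal O)$. Thus $V$ is the space $H^1$ with, as usual, the Dirichlet or periodic boundary condition built in. Let $\Delta$ be the self-adjoint Laplacian with form domain $V$, and let $S(t)=e^{it\Delta}$.

Put $\rho(x)=(1+|x|^2)^{\alpha/2}$, or $\rho=1$ on the torus, so that $\rho\ge1$ and $|\nabla\rho|\le1$. The space $H^1\cap L^2_\alpha$ is the separable Hilbert space
$$X=\{v\in V:\rho v\in H\},\qquad \|v\|_X^2=\|\nabla v\|^2+\|\rho v\|^2 .$$
We set $\|v\|_X=\infty$ for $v\in H\setminus X$.

Let $(\beta_k)$ be independent real Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. For a sequence $G=(G_k)$ in $Z=H$ or $Z=X$, write $\|G\|_Z^2=\sum_k\|G_k\|_Z^2$ and $G\,d\beta=\sum_kG_k\,d\beta_k$. We study the Itô equation
$$du=\big(i\Delta u+F(u)+b(u)\big)dt+\sigma(u)\,d\beta,\qquad u(0)=u_0, \tag{1}$$
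where $F(z)=i\lambda z\log|z|^2$ and $F(0)=0$.

A *mild solution* is an adapted process with continuous paths in $H$ such that, almost surely, for all $t\le T$,
$$u(t)=S(t)u_0+\int_0^tS(t-s)\big(F(u)+b(u)\big)ds+\int_0^tS(t-s)\sigma(u)\,d\beta. \tag{2}$$
It is understood that the first integral exists, that is, $F(u)\in L^1(0,T;H)$ almost surely. No further regularity and no moments are required.

### The theorem

The following is [CS, Theorem 1], with $q_k=Q^{1/2}e_k$ in the notation used there. We omit two hypotheses that we do not need: Assumption 2 of [CS], and $\sum_k\|q_k\|_{H^1}^2<\infty$ in cases 2 and 3.

**Theorem A (Cui–Sun).** *Let $u_0$ be $\mathcal F_0$-measurable with $\mathbb E\|u_0\|_X^p<\infty$ for all $p\ge2$. Assume one of the following.*

1. *Additive noise: $b=0$, $\sigma_k=q_k$ and $\sum_k\|q_k\|_X^2<\infty$.*
2. *Complex multiplicative noise: $\sum_k\|q_k\|_{W^{1,\infty}}^2<\infty$, and*
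$$\sigma_k(u)=iq_k\,g(|u|^2)u,$$
$$b(u)=-\frac12\sum_k|q_k|^2\,|g(|u|^2)|^2u-i\sum_kq_k\operatorname{Im}(q_k)\,g(|u|^2)g'(|u|^2)|u|^2u,$$
*where $g\in C^2$ and $g(s)$, $sg'(s)$, $s^2g''(s)$ are bounded on $[0,\infty)$.*
3. *Real multiplicative noise: as in case 2 with real $q_k$, assuming of $g$ only that $g\in C^1$ and that $g(s)$, $sg'(s)$ are bounded.*

*Then (1) has a unique mild solution, and $\mathbb E\sup_{t\le T}\|u(t)\|_X^p<\infty$ for all $p\ge2$.*

Our proof uses only one property of the noise. The maps $b:H\to H$ and $\sigma:H\to\ell^2(H)$ must be Lipschitz in $H$ and have linear growth in $X$:
$$\begin{aligned}\|b(u)-b(v)\|+\|\sigma(u)-\sigma(v)\|&\le L\|u-v\| &&(u,v\in H),\\ \|b(u)\|_X+\|\sigma(u)\|_X&\le L(1+\|u\|_X)&&(u\in X).\end{aligned}\tag{N}$$

**Theorem B.** *Assume (N), and let $u_0$ be as in Theorem A. Then (1) has a unique mild solution, and for $p\ge4$,*
$$\mathbb E\sup_{t\le T}\|u(t)\|_X^p\le C(p,T,\lambda,L)\,\big(1+\mathbb E\|u_0\|_X^p\big). \tag{3}$$

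Moments of order $2\le p<4$ follow from Hölder's inequality. Section 5 checks (N) in the three cases of Theorem A.

### Previous work

The deterministic theory goes back to Cazenave and Haraux [CH], who found the monotonicity inequality in Lemma 2(d) below. Carles and Gallagher [CG] solved the deterministic equation in $H^1\cap L^2_\alpha$. Hayashi and Ozawa [HO] gave a construction without compactness in $H^1$ and in the energy space.

Barbu, Röckner and Zhang [BRZ] treated linear multiplicative noise by rescaling and maximal monotone operators. Cui and Sun [CS] proved Theorem A on $\mathbb R^d$ and on bounded domains with Dirichlet or periodic conditions. Zhu and Zhai [ZZ] treated Lévy noise with a similar regularization. I know of no proof of Theorem A other than that of [CS].

### What is new

The contribution is the proof. The papers [CG, CS, HO, ZZ] replace the logarithm by a real function, such as $\log\frac{|z|^2+\varepsilon}{1+\varepsilon|z|^2}$, which preserves the Hamiltonian structure. We give up that structure and use
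$$\Phi_h(z)=z\,e^{i\lambda h\log|z|^2},\qquad F_h(z)=\frac{\Phi_h(z)-z}{h},\qquad 0<h\le1, \tag{4}$$
with $\Phi_h(0)=0$. The map $\Phi_h$ is the time-$h$ flow of $\dot z=F(z)$. It has the same form $a(|z|^2)z$ as the noise coefficients, so one elementary lemma handles both the logarithm and the noise.

We still approximate, estimate and pass to the limit. The table compares these steps with the arXiv version of [CS].

| Step | In [CS] | Here |
|---|---|---|
| Approximate solutions | Cut-off equation, local theory in $H^2$ or $H^1$, gluing, blow-up alternative | One contraction on all of $[0,T]$ |
| Uniform bounds | Itô expansions of the mass, kinetic energy and weighted norm, for each type of noise | Cauchy–Schwarz and Lemma 4 |
| Cauchy property | Separate estimates for each type of noise and domain | Lemma 4 again |
| Limit of the nonlinearity | Splitting by the sizes of the solution and its approximation, with interpolation on each piece | One triangle inequality |

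The proof also covers every open set $\mathcal O$ and every noise satisfying (N).

Several ingredients are known. Approximating a generator by difference quotients of its flow is a classical device of semigroup theory, due to Hille. Bao, Carles, Su and Tang [BCST] used bounds like (6) below, for a regularized flow, to analyse splitting schemes. Contracting in a weak norm on a ball of a strong norm is Kato's method [K]. Inequality (9) is an Itô-type inequality as in Zangeneh [Z]. All of these are proved below in the form we need.

From stochastic analysis we use only Itô's isometry, the product rule, Itô's formula for the square of a Hilbert norm, and the scalar Burkholder–Davis–Gundy (BDG) inequality; see [DZ].

## 2. Three deterministic lemmas

Bounded sequences in $X$ have weakly convergent subsequences. Hence
$$v_n\to v\text{ in }H\quad\Longrightarrow\quad\|v\|_X\le\liminf_n\|v_n\|_X. \tag{5}$$
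In particular, closed balls of $X$ are closed in $H$. Since $X$ is separable, an $X$-valued map is measurable in $X$ as soon as it is measurable in $H$.

**Lemma 1.** *Let $a\in C^1((0,\infty);\mathbb C)$ satisfy $|a(s)|+2s|a'(s)|\le\kappa$. Put $N_a(z)=a(|z|^2)z$ and $N_a(0)=0$. Then $N_a$ is $\kappa$-Lipschitz on $\mathbb C$, hence on $H$, and $\|N_a(v)\|_X\le\kappa\|v\|_X$ for $v\in X$.*

*Proof.* The map $N_a$ is continuous on $\mathbb C$. At $z\ne0$ its real derivative is
$$\zeta\mapsto a(|z|^2)\zeta+2a'(|z|^2)\operatorname{Re}(\bar z\zeta)\,z,$$
which has norm at most $\kappa$. So $N_a$ is $\kappa$-Lipschitz. In particular $\|\rho N_a(v)\|\le\kappa\|\rho v\|$.

If $v\in C_c^\infty(\mathcal O)$, then $N_a(v)$ is Lipschitz with compact support, so it lies in $V$. Difference quotients give $|\partial_jN_a(v)|\le\kappa|\partial_jv|$ almost everywhere.

For general $v\in V$, take $v_n\in C_c^\infty(\mathcal O)$ converging to $v$ in $V$. Then $N_a(v_n)$ is bounded in $V$ and converges to $N_a(v)$ in $H$, hence weakly in $V$. So $N_a(v)\in V$ and $\|\nabla N_a(v)\|\le\kappa\|\nabla v\|$. ∎

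**Lemma 2.** *There is a constant $C$, independent of $h\in(0,1]$, such that the following hold.*

(a) *$F_h$ is $(C/h)$-Lipschitz on $H$, and $\|F_h(u)\|_X\le(C/h)\|u\|_X$ for $u\in X$.*

(b) *$\langle F_h(u),u\rangle_X\le2|\lambda|\,\|u\|_X^2$ for $u\in X$.*

(c) *For $u\in X$ we have $F(u)\in H$ and $\|F_h(u)-F(u)\|\le Ch\,(1+\|u\|_X^2)$.*

(d) *$\langle F(u)-F(v),u-v\rangle\le2|\lambda|\,\|u-v\|^2$ whenever $u,v,F(u),F(v)\in H$.*

*Proof.* Apply Lemma 1 to $a(s)=s^{i\lambda h}$, for which $|a|=1$ and $s|a'|=|\lambda|h$. This gives
$$|\Phi_h(z)-\Phi_h(z')|\le(1+2|\lambda|h)|z-z'|,\qquad\|\Phi_h(u)\|_X\le(1+2|\lambda|h)\|u\|_X. \tag{6}$$
Part (a) follows at once.

(b) By Cauchy–Schwarz and (6),
$$h\langle F_h(u),u\rangle_X=\langle\Phi_h(u),u\rangle_X-\|u\|_X^2\le2|\lambda|h\,\|u\|_X^2 .$$

(c) Put $\delta=\alpha/d\in(0,1]$. Since $|e^{i\theta}-1-i\theta|\le\theta^2/2$ for real $\theta$,
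$$|F_h(z)-F(z)|^2\le\tfrac14\lambda^4h^2|z|^2(\log|z|^2)^4\le Ch^2\big(|z|^{2+\delta}+|z|^{2-\delta}\big).$$
Sobolev's inequality gives $\|u\|_{L^{2+\delta}}\le C\|u\|_X$. Hölder's inequality and $\rho\geq 1$ give
$$\int|u|^{2-\delta}\le\int|\rho u|^{2-\delta}\rho^{-1}\le\|\rho u\|^{2-\delta}\Big(\int\rho^{-2/\delta}\Big)^{\delta/2}.$$
The last integral is finite on the torus, and otherwise because $\rho^{-2/\delta}=(1+|x|^2)^{-d}$. This proves the estimate. Since $F_h(u)\in H$, also $F(u)\in H$.

(d) The computation in (b), applied to the first inequality of (6), gives
$$\operatorname{Re}\big[(F_h(z)-F_h(z'))\overline{(z-z')}\big]\le2|\lambda|\,|z-z'|^2 .$$
Let $h\to0$, put $z=u(x)$ and $z'=v(x)$, and integrate. ∎

**Lemma 3.** *$S$ is a strongly continuous group on $X$, and $\|S(t)v\|_X\le e^{|t|}\|v\|_X$.*

*Proof.* Let $v\in X$ and $y(t)=S(t)v$. By the spectral theorem, $y\in C(\mathbb R;V)\cap C^1(\mathbb R;V^*)$ and $\|\nabla y(t)\|$ is constant.

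The function $m=\min(\rho,n)$ is bounded and $|\nabla m|\le1$, so multiplication by $m^2$ is bounded on $V$. Since $\langle i\nabla y,m^2\nabla y\rangle=0$,
$$\Big|\frac d{dt}\|my\|^2\Big|=2\big|\langle i\nabla y,\nabla(m^2y)\rangle\big|=4\big|\langle i\nabla m\cdot\nabla y,my\rangle\big|\le2\big(\|\nabla y\|^2+\|my\|^2\big).$$
Gronwall's lemma gives $\|\nabla y(t)\|^2+\|my(t)\|^2\le e^{2|t|}\|v\|_X^2$. Letting $n\to\infty$ proves the bound.

As $t\to0$, we have $y(t)\to v$ in $H$ and $\limsup\|y(t)\|_X\le\|v\|_X$. So $y(t)\to v$ weakly in $X$, and then strongly. ∎

## 3. One stochastic lemma

Let $Z$ be $H$ or $X$, and let $w_0$ be $Z$-valued and $\mathcal F_0$-measurable. Let $f$ and $G$ be predictable, with $\int_0^T(\|f\|_Z+\|G\|_Z^2)\,dt<\infty$ almost surely. Put
$$w(t)=S(t)\Big(w_0+\int_0^tS(-s)f\,ds+\int_0^tS(-s)G\,d\beta\Big). \tag{7}$$
This is Duhamel's formula, written so as to show that $w$ has continuous paths in $Z$.

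**Lemma 4.** *Suppose that, for a constant $K$ and a random variable $r\ge0$,*
$$\langle w,f\rangle_Z\le K(\|w\|_Z^2+r^2)\quad\text{and}\quad\|G\|_Z^2\le K(\|w\|_Z^2+r^2) \tag{8}$$
*for almost every $(t,\omega)$. Then, for $p\ge4$,*
$$\mathbb E\sup_{t\le T}\|w(t)\|_Z^p\le C(p,K,T)\;\mathbb E\big(\|w_0\|_Z^p+r^p\big).$$

*Proof.* Let $A$ be the generator of $S$ on $Z$. Since $\|S(t)\|_{Z\to Z}\le e^{|t|}$, we have $\langle Av,v\rangle_Z\le\|v\|_Z^2$ on $D(A)$. For the same reason the operators $J_n=n(n-A)^{-1}$, $n\ge2$, have norm at most $2$. They commute with $S$ and converge strongly to the identity.

The process $J_nw$ is given by (7) with data in $D(A)$, so the product rule gives
$$d(J_nw)=(AJ_nw+J_nf)\,dt+J_nG\,d\beta .$$
Apply Itô's formula to $\|J_nw\|_Z^2$, bound $\langle AJ_nw,J_nw\rangle_Z$ by $\|J_nw\|_Z^2$, and let $n\to\infty$. By dominated convergence, the time integrals converge almost surely and the stochastic integrals converge in probability. We obtain
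$$\|w(t)\|_Z^2\le\|w_0\|_Z^2+\int_0^t\big(2\|w\|_Z^2+2\langle w,f\rangle_Z+\|G\|_Z^2\big)ds+M_t, \tag{9}$$
where $M_t=2\sum_k\int_0^t\langle w,G_k\rangle_Z\,d\beta_k$.

Put $Y=\|w\|_Z^2+r^2$, and let $[M]$ be the quadratic variation of $M$. By (8) and (9),
$$Y_t\le Y_0+(2+3K)\int_0^tY\,ds+M_t,\qquad[M]_t\le4K\int_0^tY^2\,ds .$$

Let $q=p/2\ge2$. We may assume $\mathbb EY_0^q<\infty$. Let $\tau=\inf\{t:\|w(t)\|_Z\ge n\}\wedge T$ and $\psi(t)=\mathbb E\sup_{s\le t\wedge\tau}Y_s^q$, which is at most $\mathbb E(Y_0+n^2)^q<\infty$. The BDG inequality $\mathbb E\sup|M|^q\le C_q\,\mathbb E[M]^{q/2}$, followed by Hölder's inequality in time, gives
$$\psi(t)\le C\,\mathbb E\Big[Y_0^q+\Big(\int_0^{t\wedge\tau}Y\,ds\Big)^q+\Big(\int_0^{t\wedge\tau}Y^2ds\Big)^{q/2}\Big]\le C\,\mathbb EY_0^q+C\int_0^t\psi\,ds,$$
with $C=C(p,K,T)$. Apply Gronwall's lemma and let $n\to\infty$. ∎

## 4. Proof of Theorem B

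Throughout, $p\ge4$.

**Step 1: approximate solutions.** Fix $h\in(0,1]$. For predictable $H$-valued $v$, put
$$\Gamma v(t)=S(t)u_0+\int_0^tS(t-s)\big(F_h(v)+b(v)\big)ds+\int_0^tS(t-s)\sigma(v)\,d\beta .$$
Use (N), Lemma 2(a), Lemma 3, Cauchy–Schwarz and Itô's isometry. They give a constant $C_h>0$, depending also on $u_0$, such that for predictable $v,v'\in L^2([0,T]\times\Omega;X)$,
$$\mathbb E\|\Gamma v(t)-\Gamma v'(t)\|^2\le C_h\int_0^t\mathbb E\|v-v'\|^2ds,\qquad\mathbb E\|\Gamma v(t)\|_X^2\le C_h\Big(1+\int_0^t\mathbb E\|v\|_X^2\,ds\Big).$$
Define $|v|_Z^2=\mathbb E\int_0^Te^{-2C_ht}\|v(t)\|_Z^2\,dt$. Multiplying by $e^{-2C_ht}$ and integrating, we get
$$|\Gamma v-\Gamma v'|_H^2\le\tfrac12|v-v'|_H^2,\qquad|\Gamma v|_X^2\le\tfrac12+\tfrac12|v|_X^2 .$$

So $\Gamma$ maps the set of predictable $v$ with $|v|_X\le1$ into itself, and it is a contraction there for $|\cdot|_H$. This set is complete for $|\cdot|_H$, by (5) and Fatou's lemma along an almost everywhere convergent subsequence.

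Let $v$ be the fixed point and put $u_h=\Gamma v$. By (7), $u_h$ has continuous paths in $X$. Since $u_h=v$ for almost every $(t,\omega)$, it satisfies (2) with $F_h$ in place of $F$.

**Step 2: uniform bound.** Apply Lemma 4 with $Z=X$, $w=u_h$ and $r=1$. By Lemma 2(b) and (N), condition (8) holds with $K=K(\lambda,L)$. Hence, for all $h$,
$$\mathbb E\sup_{t\le T}\|u_h(t)\|_X^p\le C(p,T,\lambda,L)\big(1+\mathbb E\|u_0\|_X^p\big). \tag{10}$$
In particular, every moment of $R_h:=1+\sup_t\|u_h(t)\|_X^2$ is bounded uniformly in $h$.

**Step 3: convergence.** Let $h,\eta\in(0,1]$, and put $w=u_h-u_\eta$ and $r=hR_h+\eta R_\eta$. By Lemma 2(c) and (d),
$$\langle w,F_h(u_h)-F_\eta(u_\eta)\rangle\le\langle w,F(u_h)-F(u_\eta)\rangle+Cr\|w\|\le2|\lambda|\,\|w\|^2+Cr\|w\| .$$
Together with (N), this gives (8) for $Z=H$, with $K$ independent of $h$ and $\eta$. Since $w(0)=0$, Lemma 4 yields
$$\mathbb E\sup_{t\le T}\|u_h-u_\eta\|^p\le C(h+\eta)^p .$$
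So there is an adapted process $u$, with continuous paths in $H$, such that
$$\mathbb E\sup_{t\le T}\|u_h-u\|^p\le Ch^p. \tag{11}$$

Along some sequence $h_n\to0$, the convergence is almost surely uniform in $t$. By (5),
$$\sup_t\|u(t)\|_X\le\liminf_n\,\sup_t\|u_{h_n}(t)\|_X .$$
Fatou's lemma and (10) now give (3). In particular, $R:=1+\sup_t\|u(t)\|_X^2$ has all moments.

**Step 4: the limit is a solution.** Take $\eta=\sqrt h$. By Lemma 2(a) and (c),
$$\begin{aligned}\|F_h(u_h)-F(u)\|&\le\|F_h(u_h)-F_\eta(u_h)\|+\|F_\eta(u_h)-F_\eta(u)\|+\|F_\eta(u)-F(u)\|\\&\le C\sqrt h\,(R_h+R)+\frac C{\sqrt h}\,\|u_h-u\| .\end{aligned}$$
By (11), the supremum over $t$ of the right side is $O(\sqrt h)$ in $L^p(\Omega)$. So $F(u)$ has continuous paths in $H$, and $F_h(u_h)\to F(u)$ in $L^p(\Omega;C([0,T];H))$.

The terms containing $b$ and $\sigma$ converge by (N), (11) and Itô's isometry. We may therefore let $h\to0$ in the equation for $u_h$, in $L^2(\Omega;H)$ for each fixed $t$. This gives (2). Both sides of (2) are continuous in $t$, so almost surely it holds for all $t$.

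**Step 5: uniqueness.** Let $u$ and $u'$ be any two mild solutions with the same initial datum. Then $w=u-u'$ has the form (7) with $Z=H$ and $w_0=0$. By Lemma 2(d) and (N), condition (8) holds with $r=0$. Lemma 4 gives $\mathbb E\sup_t\|w(t)\|^4=0$. ∎

## 5. Proof of Theorem A

It remains to check (N). In case 1 it is immediate.

In cases 2 and 3, use the notation of Lemma 1 and put $a(s)=sg(s)g'(s)$. Then
$$\sigma_k(u)=iq_kN_g(u),\qquad b(u)=-\tfrac12m_1N_{|g|^2}(u)-im_2N_a(u),$$
where $m_1=\sum_k|q_k|^2$ and $m_2=\sum_kq_k\operatorname{Im}q_k$. Both series converge in $W^{1,\infty}$, because $\sum_k\|q_k\|_{W^{1,\infty}}^2<\infty$.

The functions $g$ and $|g|^2$ satisfy the hypothesis of Lemma 1, since $g$ and $sg'$ are bounded. In case 2 so does $a$, since
$$a=g\cdot sg'\qquad\text{and}\qquad sa'=g\cdot sg'+(sg')^2+g\cdot s^2g''$$
are bounded. In case 3 we have $m_2=0$, so the term containing $a$ is absent.

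Finally, by the product rule, multiplication by $m\in W^{1,\infty}$ has norm at most $C\|m\|_{W^{1,\infty}}$ on both $H$ and $X$. Lemma 1 and $\sum_k\|q_k\|_{W^{1,\infty}}^2<\infty$ now give (N), and Theorem B applies. ∎
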